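\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}\sloppy
\title{An Invariance Principle for Fractional Brownian Sheets\\ under Critical Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an invariance principle for linear random fields with dependent innovations at the critical order of integrability, for coefficients that need not have a product form. Suppose the variance of the partial sums is of exact power order, and let $H_*$ be the smallest Hurst index. If $H_*<1/2$, it suffices that the physical dependence coefficients be summable in weak $L^{1/H_*}$, with a vanishing-tail condition when all indices are equal. For independent innovations this is also necessary. If $H_*=1/2$ is attained by $d_*$ coordinates, summability in $L^2(\log L)^{2d_*}$ suffices, and this moment cannot be lowered. These results strengthen a theorem of Wang~\cite{W}, which requires product coefficients and a moment of order larger than $1/H_*$. The proof combines Finner's inequality with a covering lemma for dyadic rectangles.
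\end{abstract}

\section{Introduction}
Let $\{X_i\}_{i\in\Zd}$ be a centered stationary random field and let $a\in\ell^2(\Zd)$ be nonzero. They generate the linear random field
\[
\xi_j=\sum_{i\in\Zd}a_{j-i}X_i,\qquad j\in\Zd .
\]
For $n\in\N^d$ put $\Lambda_n=\prod_q\{1,\dots,n_q\}$, $|n|=n_1\cdots n_d$, and
\[
S_n=\sum_{i\in\Lambda_n}\xi_i=\sum_jb_{n,j}X_j,\qquad b_{n,j}=\sum_{i\in\Lambda_n}a_{i-j},\qquad b_n^2=\sum_jb_{n,j}^2 .
\]
Parseval's identity shows that $b_n>0$. Operations on vectors are coordinatewise, empty sums are zero, and $n\to\infty$ means $\min_qn_q\to\infty$. Our subject is the convergence
\begin{equation}\label{IP}
\Big\{\frac{S_{\fl{nt}}}{b_n}\Big\}_{t\in[0,1]^d}\Rightarrow\{\sigma\B^H_t\}_{t\in[0,1]^d}\quad\text{in }D[0,1]^d .
\end{equation}
Here $\sigma^2=\sum_k\E X_0X_k$, and $\B^H$ is the fractional Brownian sheet of index $H\in(0,1)^d$, the continuous centered Gaussian field with covariance
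\[
\Gamma_H(s,t)=\prod_{q=1}^d\tfrac12\big(s_q^{2H_q}+t_q^{2H_q}-|s_q-t_q|^{2H_q}\big).
\]
Write $H_*=\min_qH_q$ and $d_*=\#\{q:H_q=H_*\}$. We address two questions.
\begin{itemize}
\item[(i)] For which coefficients $a$ does \eqref{IP} hold?
\item[(ii)] How much integrability do the innovations need?
\end{itemize}

For $d=1$ and independent innovations the subject goes back to Davydov~\cite{D}; see also Konstantopoulos and Sakhanenko~\cite{KS}. Dependent innovations were treated by Wu and Shao~\cite{WS} and by Dedecker et al.~\cite{DMP}. For general $d$, Wang~\cite{W} proved \eqref{IP} for coefficients $a_i=\prod_qa_{i_q}(q)$ with regularly varying variances, assuming that Wu's physical dependence measure $\Delta_p$ is finite for some
\begin{equation}\label{old}
p\ge2,\qquad p>1/H_* .
\end{equation}
Klicnarov\'a et al.~\cite{KVW} extended this to Hannan's condition, again under \eqref{old}. Examples in \cite{WW,WS} show that the strict inequality cannot be dropped in full generality, but they do not locate the threshold.

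We remove the product form and determine the threshold. For question (i), convergence of the normalized covariances is enough. For question (ii), suppose that $b_n\asymp\prod_qn_q^{H_q}$. Then \eqref{IP} holds as soon as the physical dependence coefficients are summable in the following spaces.
\begin{center}
\begin{tabular}{ll}
$H_*>1/2$:& $L^2$;\\
$H_*=1/2$:& $L^2(\log L)^{2d_*}$;\\
$H_*<1/2$, $d_*<d$:& weak $L^{1/H_*}$;\\
$H_*<1/2$, $d_*=d$:& weak $L^{1/H_*}$, provided $x^{1/H_*}\P(|X_0|>x)\to0$.
\end{tabular}
\end{center}
In particular $\Delta_{1/H_*}<\infty$ suffices when $H_*<1/2$. For independent innovations the last two conditions are necessary, whatever the coefficients. The second is the best moment condition valid for all coefficients. The main theorem also allows slowly varying factors in $b_n$.

The usual tightness proof bounds the increments over rectangles of each dyadic shape by an $L^p$ norm. At $p=1/H_*$ an unbounded number of shapes receive the same bound, and the sum diverges. We show that a shape can contribute its full share only if the dependence coefficients are spread densely over a few rectangles of that shape. A covering lemma then shows that the same coefficients cannot do this for many shapes.

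Section~\ref{s:prelim} collects facts on the dependence measure, and Section~\ref{s:clt} treats finite-dimensional distributions. The invariance principle (Theorem~\ref{main}) and its converse (Theorem~\ref{conv}) are in Section~\ref{s:ip}. The maximal inequalities behind them are proved in Section~\ref{s:max}, and Section~\ref{s:disc} compares our results with earlier ones.

\section{Preliminaries on physical dependence measure}\label{s:prelim}
Let $\{\epsilon_i\}_{i\in\Zd}$ be i.i.d. For a square-integrable $Y=g(\epsilon_i:i\in\Zd)$ write $Y_j=g(\epsilon_{j+i}:i\in\Zd)$. The innovations are assumed to be of this form, with $Y=X=X_0$ centered. For $J\subset\Zd$ let $\E_JY=\E(Y\mid\epsilon_i,\,i\in J)$, and call $Y$ {\it $J$-measurable} if $\E_JY=Y$. Let $Y^{*i}$ be obtained from $Y$ by replacing $\epsilon_i$ with an independent copy. Given a norm $\|\cdot\|_F$, the dependence coefficients and the physical dependence measure \cite{Wu,EVW} are
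\[
\delta_i=\|Y-Y^{*i}\|_F,\qquad\Delta_F(Y)=\sum_{i\in\Zd}\delta_i .
\]
We write $\Delta_F=\Delta_F(X)$, and $\Delta_p$ when $F=L^p$.

\begin{Thm}[El Machkouri et al.~\cite{EVW}]\label{EVW}
For centered $Y$ and $p\ge2$, $\|\sum_jc_jY_j\|_p\le\sqrt{2p}\,\|c\|_2\Delta_p(Y)$. If $\Delta_2<\infty$, then $\sum_k|\E X_0X_k|<\infty$.
\end{Thm}

We use two further families of norms. Both dominate a multiple of the $L^2$ norm and are contracted by conditional expectations. For an integer $\nu\ge0$, $\|\cdot\|_{\Phi_\nu}$ is the Luxemburg norm of
\[
\Phi_\nu(x)=x^2\log^{2\nu}(e+x^2).
\]
Next, call $\psi:[1,\infty)\to(0,\infty)$ {\it admissible} if, for some $0<\alpha\le\beta<1/2$,
\[
C^{-1}y^\alpha\le\psi(xy)/\psi(x)\le Cy^\beta,\qquad x,y\ge1 .
\]
With $Q_Y(u)=\inf\{x\ge0:\P(|Y|>x)\le u\}$, put
\[
\bar Q_Y(T)=\Big(T\int_0^{1/T}Q_Y(u)^2\,du\Big)^{1/2},\qquad\|Y\|_\psi=\sup_{T\ge1}\frac{\bar Q_Y(T)}{\psi(T)} .
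\]
For each $T$, $Y\mapsto\bar Q_Y(T)$ is a norm contracted by conditional expectations, and
\begin{equation}\label{tail}
\E Y^2\one_{\{|Y|>x\}}\le x^2/T\qquad\text{for }x\ge\bar Q_Y(T).
\end{equation}
Since $\beta<1/2$, $\|Y\|_\psi$ is equivalent to $\sup_TQ_Y(1/T)/\psi(T)$. Likewise $Q_Y(1/T)=o(\psi(T))$ implies $\bar Q_Y(T)=o(\psi(T))$. For $\psi(T)=T^{1/p}$, $p>2$, we obtain the weak $L^p$ norm, and we then write $\Delta_{p,\infty}$ for $\Delta_\psi$.

\begin{Example}
Let $X=g(\sum_i\rho_i\epsilon_i)$ be centered, with $g$ Lipschitz and $\sum_i|\rho_i|<\infty$. For each of these norms, $\Delta_F\le C\|\epsilon_0\|_F$.
\end{Example}

\begin{Lem}\label{approx}
Let $F$ be $\Phi_\nu$ or an admissible $\psi$, and let $\Delta_F(Y)<\infty$. For all $J\subset\Zd$,
\[
\|Y-\E_JY\|_F\le C\|\delta\one_{J^c}\|_2 .
\]
Moreover, $\Delta_F(Y-\E_JY)\to0$ as $\|\delta\one_{J^c}\|_2\to0$.
\end{Lem}
\begin{proof}
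Reveal the sites of $J^c$ one at a time. Then $Y-\E_JY=\sum_{i\notin J}d_i$, where the martingale difference $d_i$ is a conditional expectation of $Y-Y^{*i}$. Thus $\|d_i\|_F\le\delta_i$. For $F=\Phi_\nu$, apply Burkholder's inequality $\E\Phi_\nu(|\sum d_i|)\le C\E\Phi_\nu((\sum d_i^2)^{1/2})$ \cite[Theorem 15.1]{B}, and then the triangle inequality for the convex function $\Phi_\nu(\sqrt x)$.

For $F=\psi$, fix $T\ge1$ and $r>1/\alpha$. Let $d_i'$ be $d_i\one_{\{|d_i|\le\delta_i\psi(T)\}}$ minus its conditional mean given the past, and let $d_i''=d_i-d_i'$. By \eqref{tail}, $\|d_i''\|_2\le\delta_i\psi(T)T^{-1/2}$. Since $Q_{d_i}(u)\le C\delta_i\psi(T)(uT)^{-\alpha}$ for $u\ge1/T$, we also have $\|d_i'\|_r\le C\delta_i\psi(T)T^{-1/r}$. Burkholder's inequality now gives
\[
\bar Q_{\sum d_i}(T)\le T^{1/2}\Big\|\sum d_i''\Big\|_2+T^{1/r}\Big\|\sum d_i'\Big\|_r\le C\psi(T)\|\delta\one_{J^c}\|_2 .
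\]
Finally, $\Delta_F(Y-\E_JY)\le2\sum_i\min(\delta_i,\|Y-\E_JY\|_F)$, and dominated convergence applies.
\end{proof}

For a nonnegative summable family $x$ and $t>0$, let $\Top_t(x)$ be the sum of its $\fl t$ largest entries, and let $\tau_t(x)$ be the $\ell^2$ norm of the other entries. Ties are always broken by a fixed enumeration. The first inequality below is a form of Stechkin's lemma.

\begin{Lem}\label{seq}
For $t>0$, $\sum_{h\in\Z}\sqrt{2^ht}\,\tau_{2^ht}(x)\le C\|x\|_1$. For $t\in\N$, $\sqrt t\,\tau_t(x)\le\sum_{j\ge0}2^{-j/2}\Top_{2^jt}(x)$.
\end{Lem}
\begin{proof}
Arrange $x_1\ge x_2\ge\cdots$. Then $\tau_t(x)\le\sum_{s\ge0:\,2^{s+1}>t}2^{s/2}x_{2^s}$ and $\sum_s2^sx_{2^s}\le2\|x\|_1$, which gives the first bound. For the second, the entries with rank in $(2^jt,2^{j+1}t]$ are each at most $\Top_{2^jt}(x)/(2^jt)$.
\end{proof}

\section{A central limit theorem}\label{s:clt}
In place of a product form we assume
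\begin{equation}\label{cov}
\lim_{n\to\infty}\frac1{b_n^2}\sum_jb_{\fl{ns},j}b_{\fl{nt},j}=\Gamma_H(s,t),\qquad s,t\in[0,1]^d .
\end{equation}
This cannot be weakened: for i.i.d.\ standard normal innovations it is exactly the convergence of finite-dimensional distributions in \eqref{IP}. For product coefficients it follows from the regular variation assumed in \cite{W}, as shown there.

\begin{Prop}[Finite-dimensional distributions]\label{fdd}
If \eqref{cov} holds and $\Delta_2<\infty$, then the finite-dimensional distributions in \eqref{IP} converge.
\end{Prop}

The proof uses the following result of Bierm\'e and Durieu~\cite[Theorem 3.1]{BD}, in the form given in \cite[Section 2]{KVW}, and a Potter-type bound.

\begin{Thm}[\cite{BD,KVW}]\label{BD}
Let $\Delta_2<\infty$, and let nonzero $c^{(n)}\in\ell^2(\Zd)$ satisfy $\|c^{(n)}_{\cdot+e_q}-c^{(n)}\|_2=o(\|c^{(n)}\|_2)$ for each unit vector $e_q$. Then $\sum_jc^{(n)}_jX_j/\|c^{(n)}\|_2\Rightarrow\mathcal N(0,\sigma^2)$.
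\end{Thm}

\begin{Lem}\label{potter}
Under \eqref{cov}, for each $\gamma>0$ and all $m\le n$ in $\N^d$,
\[
b_m\le C_\gamma\,b_n\prod_q(m_q/n_q)^{H_q-\gamma}.
\]
\end{Lem}
\begin{proof}
Write $t^H=\prod_qt_q^{H_q}$ and fix $\theta>0$. Call $k\in\Lambda_n$ good for $n$ if $|\log(b_k/b_n)-\log(k/n)^H|\le\theta$. By \eqref{cov} with $s=t$ and bounded convergence, the proportion of good points tends to one. Hence there is $n_0\in\N$ such that, if $m\le n\le2m$ and $\min_qm_q\ge n_0$, some point is good for both $m$ and $n$. Then $b_m/b_n\le e^{2\theta}(m/n)^H$. Chaining at most $1+\log_2(|n|/|m|)$ such steps proves the claim for $\min_qm_q\ge n_0$.

In general, an interval of length $m_q$ is a difference of intervals of lengths $(n_0+1)m_q$ and $n_0m_q$. So $b_m$ is at most the sum of the $2^d$ numbers $b_{m'}$ with $m'_q\in\{n_0m_q,(n_0+1)m_q\}$. Compare these with $b_{2n_0n}\le(2n_0)^db_n$.
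\end{proof}

\begin{proof}[Proof of Proposition~\ref{fdd}]
Let $c^{(n)}=\sum_r\lambda_rb_{\fl{nt^{(r)}},\cdot}$ be a finite linear combination. By \eqref{cov}, $\|c^{(n)}\|_2^2/b_n^2$ tends to the variance of $\sum_r\lambda_r\B^H_{t^{(r)}}$. If this is zero, use Theorem~\ref{EVW}. Otherwise, note that for $m\le n$, $b_{m,\cdot+e_q}-b_{m,\cdot}$ is a difference of two translates of $b_{m',\cdot}$, where $m'$ is $m$ with $m_q$ replaced by $1$. By Lemma~\ref{potter} its norm is $o(b_n)$, so Theorem~\ref{BD} applies.
\end{proof}

\section{An invariance principle}\label{s:ip}
\begin{Thm}\label{main}
Assume \eqref{cov}. Then \eqref{IP} holds in each of the following cases.
\begin{itemize}
\item[(a)] For an admissible $\psi$ we have $\Delta_\psi<\infty$ and
\begin{equation}\label{Ga}
b_m\le\frac{Cb_n}{\psi(|n|/|m|)},\qquad m\le n,
\end{equation}
and either $\psi(|n|)=o(b_n)$ or $Q_X(1/T)=o(\psi(T))$ as $T\to\infty$.
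\item[(b)] For some $\nu\in\{0,\dots,d\}$ and $\gamma>0$ we have $\Delta_{\Phi_\nu}<\infty$ and, after relabeling the coordinates,
\begin{equation}\label{Gb}
b_m\le Cb_n\prod_{q\le\nu}\Big(\frac{m_q}{n_q}\Big)^{1/2}\prod_{q>\nu}\Big(\frac{m_q}{n_q}\Big)^{1/2+\gamma},\qquad m\le n .
\end{equation}
\end{itemize}
\end{Thm}

By Lemma~\ref{potter}, case (b) with $\nu=0$ and case (a) with $\psi(T)=T^{1/p}$ give the theorem of \cite{W} for arbitrary coefficients.

\begin{Coro}\label{cor1}
If \eqref{cov} holds and $\Delta_p<\infty$ for some $p$ satisfying \eqref{old}, then \eqref{IP} holds.
\end{Coro}

The critical statements follow by taking $\nu=d_*$ in (b) and $\psi(T)=T^{H_*}$ in (a).

\begin{Coro}\label{cor2}
Assume \eqref{cov} and $b_n\asymp\prod_qn_q^{H_q}$, and put $p=1/H_*$. Then \eqref{IP} holds in each of the following cases.
\begin{itemize}
\item[(i)] $H_*=1/2$ and $\Delta_{\Phi_{d_*}}<\infty$.
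\item[(ii)] $H_*<1/2$, $d_*<d$ and $\Delta_{p,\infty}<\infty$.
\item[(iii)] $H_*<1/2$, $d_*=d$, $\Delta_{p,\infty}<\infty$ and $x^p\P(|X_0|>x)\to0$.
\end{itemize}
\end{Coro}

\begin{Thm}\label{conv}
Let the $X_i$ be i.i.d., centered and square integrable. Consider coefficients satisfying \eqref{cov} and $b_n\asymp\prod_qn_q^{H_q}$, and put $p=1/H_*$.
\begin{itemize}
\item[(i)] Let $H_*<1/2$. For any such coefficients, \eqref{IP} holds if and only if, as $x\to\infty$,
\[
x^p\P(|X_0|>x)=\begin{cases}O(1)&\text{when }d_*<d,\\ o(1)&\text{when }d_*=d.\end{cases}
\]
\item[(ii)] Let $H_*=1/2$. Then \eqref{IP} holds for all such coefficients if and only if $x^2(\log x)^{2d_*}\P(|X_0|>x)\to0$.
\end{itemize}
\end{Thm}

\begin{Rem}
Thus $\Phi_{d_*}$ cannot be replaced in Corollary~\ref{cor2} by any $\Phi$ with $\liminf_{x\to\infty}\Phi(x)/\Phi_{d_*}(x)=0$. Indeed, put mass $1/\Phi_{d_*}(x_k)$ at $\pm x_k$, for a sufficiently sparse sequence realizing the lower limit, and the remaining mass at $0$.
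\end{Rem}

\begin{Example}
Let $a$ have Fourier transform $\chi(\lambda)\prod_q|\lambda_q|^{1/2-H_q}$ on $[-\pi,\pi]^d$. Suppose $\chi(-\lambda)=\overline{\chi(\lambda)}$, and $|\chi|$ is continuous at $0$ and bounded away from $0$ and $\infty$. The phase of $\chi$ is arbitrary. The measures $\prod_q|\lambda_q|^{1-2H_q}|\sum_{k=1}^{n_q}e^{\mathrm ik\lambda_q}|^2\,d\lambda$ have mass asymptotic to a multiple of $\prod_qn_q^{2H_q}$ and concentrate at the origin. So Corollary~\ref{cor2} applies.
\end{Example}

\begin{Example}\label{logex}
Let $d=1$, $H<1/2$, and $b_n\asymp\psi(n):=n^H(1+\log n)^{-\kappa}$ with $\kappa\ge0$. Then \eqref{Ga} holds. Under \eqref{cov}, the conditions $\Delta_\psi<\infty$ and $Q_X(1/T)=o(\psi(T))$ therefore give \eqref{IP}. For i.i.d.\ innovations they are necessary, by \eqref{nec} below.
\end{Example}

To prove tightness we introduce dyadic rectangles. For $l\in\Z_+^d$ let $R_l=\Zd\cap\prod_q[0,2^{l_q})$ and $V_l=|R_l|$. The translates of $R_l$ by $\prod_q2^{l_q}\Z$ are the {\it $l$-cells}, denoted by $u$. Fix $L\in\Z_+^d$. The $L$-cells are called {\it blocks} and denoted by $w$. For $l\le L$, each block consists of $N_l=V_L/V_l$ $l$-cells. Note that $\sum_{l\le L}N_l^{-\theta}\le C_\theta$ for $\theta>0$.

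For centered $Y$ with $\Delta_2(Y)<\infty$, put $(c\star Y)_t=\sum_jc_jY_{t+j}$ and
\[
M_l(c,Y)=\E\max_{u\subset R_L}\frac1{V_l}\sum_{t\in u}|(c\star Y)_t|,\qquad M_l(Y)=\sup_{c\in\mathcal C_l}M_l(c,Y),
\]
where $\mathcal C_l=\{c:V_l\sum_u\max_uc^2\le1\}$. Both quantities are subadditive in $Y$. Jensen's inequality and stationarity give
\begin{equation}\label{union}
M_l(c,Y)\le N_l^{1/r}\|(c\star Y)_0\|_r,\qquad r\ge1 .
\end{equation}
Also put $\omega_Y(x)=\sup_{y\ge x}y\,\E|Y|\one_{\{|Y|>y\}}$, so that $\omega_Y(x)\le\E Y^2\one_{\{|Y|>x\}}$. The next result is the core of the paper and is proved in Section~\ref{s:max}.

\begin{Thm}\label{max}
The following hold with constants independent of $L$, and in (i) and (ii) also of $Y$.
\begin{itemize}
\item[(i)] For admissible $\psi$, $\ \sum_{l\le L}M_l(Y)/\psi(N_l)\le C\Delta_\psi(Y)$.
\item[(ii)] With $\kappa_l=\prod_{q>\nu}2^{-\gamma(L_q-l_q)}$, $\ \sum_{l\le L}\kappa_lN_l^{-1/2}M_l(Y)\le C\Delta_{\Phi_\nu}(Y)$.
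\item[(iii)] If $Y$ is $J$-measurable with $J$ finite, then for all $\theta,x>0$ and $l\le L$,
\[
M_l(Y)\le C_{Y,\theta}\big[N_l^\theta+V_l^{-1/2}\big(x+V_L\omega_Y(x)/x\big)\big].
\]
\end{itemize}
\end{Thm}

For the rest of this section, $L$ is determined by $2^{L_q}\le n_q<2^{L_q+1}$, and
\[
\mathcal R_{n,N}(Y)=\sum_{l\le L:\ N_l>N}\frac{b_{2^l}}{b_n}M_l(Y).
\]

\begin{Prop}[Tightness]\label{tight}
Assume \eqref{cov}, $\Delta_2<\infty$, and
\begin{equation}\label{crit}
\lim_{N\to\infty}\limsup_{n\to\infty}\mathcal R_{n,N}(X)=0 .
\end{equation}
Then \eqref{IP} holds.
\end{Prop}
\begin{proof}
In one variable $z$, let $s_k=1+z+\dots+z^{k-1}$ and $\phi_l=2^{-l}s_{2^l}$. We have $\phi_0=1$,
\[
\phi_l^2-\phi_{l+1}^2=\tfrac14(1-z^{2^l})(3+z^{2^l})\phi_l^2,\qquad s_k(1-z^{2^l})=(1-z^k)s_{2^l}.
\]
Telescoping gives $s_k=\sum_{l=0}^Lf_{k,l}\,\phi_ls_{2^l}$, where
\[
f_{k,l}=\tfrac14(1-z^k)(3+z^{2^l})\phi_l\quad(l<L),\qquad f_{k,L}=2^{-L}s_k .
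\]
Apply this in each coordinate, with $z$ the shift. For $0\le k\le n$ we obtain
\[
S_k=\sum_{l\le L}S_k^l,\qquad S_k^l=\sum_tf_{k,l}(t)\,(c^l\star X)_t,\qquad c_j^l=\frac1{V_l}\sum_{i\in R_l}b_{2^l,j-i},
\]
where $f_{k,l}(t)$ is the product of the one-dimensional coefficients. By the Cauchy--Schwarz inequality, $c^l\in2^{d/2}b_{2^l}\mathcal C_l$. The kernel $f_{k,l}$ is bounded by $C/V_l$. It is supported on at most $8^d$ $l$-cells inside $U=\prod_q[0,3\cdot2^{L_q})$, which is a union of $3^d$ blocks. Hence
\[
\E\max_{k\le n}|S_k^l|\le Cb_{2^l}M_l(X),
\]
and the terms with $N_l>N$ are controlled by \eqref{crit}.

The number of remaining terms is bounded in terms of $N$. Suppose $|k_q-k_q'|\le\theta n_q$ for all $q$. In dimension one, $f_{k,l}$ and $f_{k',l}$ differ at $O(|k-k'|)$ points. It follows that $\|f_{k,l}-f_{k',l}\|_2^2\le C\theta N_l/V_l$ in any dimension. By Theorem~\ref{EVW}, $\E\sum_{t\in U}(c^l\star X)_t^2\le CV_Lb_{2^l}^2\Delta_2^2$. The Cauchy--Schwarz inequality and Lemma~\ref{potter} give
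\[
\E\max_{k,k'}|S^l_k-S^l_{k'}|\le C\sqrt\theta\,N_l\,b_n\Delta_2 ,
\]
the maximum being over all such pairs. So the processes in \eqref{IP} are asymptotically uniformly equicontinuous in probability. Proposition~\ref{fdd} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F=\psi$ in case (a) and $F=\Phi_\nu$ in case (b). Theorem~\ref{max}, with \eqref{Ga} or \eqref{Gb}, gives $\mathcal R_{n,0}(Y)\le C\Delta_F(Y)$. By Lemma~\ref{approx} it is enough to prove \eqref{crit} for $Y=\E_JX$ with $J$ finite. Lemma~\ref{potter} gives $b_{2^l}/b_n\le CN_l^{-H_*/2}$. By Theorem~\ref{max}(iii) with $\theta=H_*/4$, it therefore suffices to show
\begin{equation}\label{local}
\inf_{x>0}\Big(x+\frac{V_L\omega_Y(x)}x\Big)\sum_{l\le L}\frac{b_{2^l}}{b_nV_l^{1/2}}\longrightarrow0 .
\end{equation}

In case (a), the infimum is at most $2\bar Q_Y(V_L)\le2\bar Q_X(V_L)$ by \eqref{tail}. It is thus $O(\psi(|n|))$, and it is $o(\psi(|n|))$ if $Q_X(1/T)=o(\psi(T))$. By \eqref{Ga},
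\[
\psi(|n|)\,\frac{b_{2^l}}{b_nV_l^{1/2}}\le CV_l^{\beta-1/2},
\]
which is summable over $l\in\Z_+^d$. If $\psi(|n|)=o(b_n)$, the left side tends to zero for each $l$. Under either alternative \eqref{local} follows.

In case (b), the sum in \eqref{local} is at most $CV_L^{-1/2}(\log V_L)^\nu$, and
\begin{equation}\label{omega}
\omega_Y(x)=o\big((\log x)^{-2\nu}\big)
\end{equation}
because $\E\Phi_\nu(|Y|)<\infty$. Taking $x=\theta V_L^{1/2}(\log V_L)^{-\nu}$ shows that the upper limit in \eqref{local} is at most $C\theta$, for every $\theta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
For sufficiency we may take $X=\epsilon_0$. Part (i) follows from Corollary~\ref{cor2}. In part (ii), the tail condition gives \eqref{omega} for $Y=X$ and $\nu=d_*$, hence \eqref{local} and \eqref{crit}.

For necessity, assume \eqref{IP}. Let $\mathcal G_n$ be a family of rectangles in $\Lambda_n$ whose first sides have length $o(n_1)$, uniformly. The limit is continuous, so $\max_{G\in\mathcal G_n}|\sum_{i\in G}\xi_i|=o_\P(b_n)$. This maximum is the norm of a sum of independent vectors. The $j$-th vector has norm $v_j|X_j|$, where $v_j=\max_G|\sum_{i\in G}a_{i-j}|$. Let $X'$ be an independent copy of the field $X$. By symmetrization and L\'evy's inequality \cite[Proposition 2.3]{LT}, $\max_jv_j|X_j-X'_j|=o_\P(b_n)$. By independence,
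\begin{equation}\label{levy}
\sum_j\P(v_j|X_0-X_0'|>\theta b_n)\to0,\qquad\theta>0 .
\end{equation}
Recall also that $\P(|X_0|>2x)\le2\P(|X_0-X_0'|>x)$ for large $x$.

Take for $\mathcal G_n$ the singletons. Then $v_j=\|a\|_\infty$ for at least $|n|$ sites $j$, so
\begin{equation}\label{nec}
|n|\,\P(|X_0|>\theta b_n)\to0,\qquad\theta>0 .
\end{equation}
If $d_*=d$, taking cubes gives $x^p\P(|X_0|>x)\to0$. In any case there is $n_0$ such that $|n|\P(|X_0|>b_n)\le1$ whenever $\min_qn_q\ge n_0$. Let one coordinate with $H_q=H_*$ grow, and keep the others equal to $n_0$. This gives $x^p\P(|X_0|>x)=O(1)$ and proves (i).

For (ii), let $H_q=1/2$ for $q\le d_*$, and take $a_i=\prod_qa_{i_q}(q)$ as follows. For $q\le d_*$ let $a_k(q)=1/(\pi(k+\frac12))$, $k\in\Z$. This is the discrete Hilbert transform, whose Fourier transform has modulus one. For $q>d_*$ let $a_k(q)$, $k\ge0$, be the Taylor coefficients of $(1-z)^{1/2-H_q}$, and let $a_k(q)=0$ for $k<0$. These Taylor coefficients are positive and of order $k^{H_q-3/2}$. The hypotheses on $a$ hold. For $j\in\Lambda_{\fl{n/2}}$ put
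\[
G_j=\{i\in\Lambda_n:i\ge j,\ i_1\le j_1+\sqrt{n_1}\},
\]
and let $\mathcal G_n$ consist of these rectangles. Along cubes,
\[
v_j\ge\sum_{i\in G_j}a_{i-j}\ge C^{-1}b_n|n|^{-1/2}(\log|n|)^{d_*}.
\]
Now \eqref{levy} gives $|n|\P(|X_0|>\theta|n|^{1/2}(\log|n|)^{-d_*})\to0$ along cubes, which is the stated tail condition.
\end{proof}

\section{Maximal inequalities}\label{s:max}
This section proves Theorem~\ref{max}. When $l$ is fixed we write $N=N_l$, and a cell means an $l$-cell. By \eqref{union} and Theorem~\ref{EVW}, it suffices to consider finitely supported $c$. For $B,J\subset\Zd$ define the {\it overlap}
\[
\mu(B,J)=\sup_{v\in\Zd}|J\cap(v-B)| .
\]
It is subadditive in $J$. If $Y$ is $J$-measurable, each $\epsilon_v$ enters at most $\mu(B,J)$ of the variables $Y_j$, $j\in B$.

We use Finner's inequality~\cite{F}: if finitely many $Z_j\ge0$ are functions of independent variables, each of which enters at most $k$ of them, then $\E\prod_jZ_j\le\prod_j\|Z_j\|_k$. Its use for exponential bounds is known; see Gavinsky et al.~\cite{GLSS}.

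\begin{Lem}\label{readk}
Let $Y$ be centered and $J$-measurable, and let $c$ be finitely supported in $B$. Let $k\ge\mu(B,J)$, $\bar c\ge\|c\|_\infty$ and $A^2\ge\sum_w\max_wc^2$. For $r\ge2$ and $\theta,x>0$,
\begin{align}
M_l(c,Y)&\le C_rN^{1/r}\sqrt k\,\|c\|_2\|Y\|_r,\label{k1}\\
M_l(c,Y)&\le C_\theta\Big(N^\theta\sqrt k\,\|c\|_2\|Y\|_2+k\bar cx+\frac{V_LA^2\omega_Y(x)}{\bar cx}\Big).\label{k2}
\end{align}
\end{Lem}
\begin{proof}
We may assume $c\ne0$ and $Y\neq0$, so $k\ge1$. Enumerate $\Zd$, and let $\pi_v$ be the martingale difference projection associated with $\epsilon_v$. Then $\pi_vY_j=0$ unless $v\in j+J$, so
\[
\sum_v\Big(\sum_jc_j\pi_vY_j\Big)^2\le k\sum_jc_j^2\sum_v(\pi_vY_j)^2 .
\]
The two-sided Burkholder inequality, Minkowski's inequality in $L^{r/2}$ and \eqref{union} give \eqref{k1}.

For \eqref{k2}, let $\lambda=\bar cx$ and $\bar c_w=\max_w|c|$. For $j\in w$, split $Y_{t+j}$ according to whether $\bar c_w|Y_{t+j}|\le\lambda$, and center both parts. This writes $c\star Y=G'+G''$ with stationary fields $G'$ (small values) and $G''$ (large values). For $t\in R_L$ and $j\in w$, the site $t+j$ lies in a set of size at most $2^dV_L$. Hence
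\[
\E\max_{t\in R_L}|G''_t|\le CV_L\sum_w\bar c_w\E|Y|\one_{\{\bar c_w|Y|>\lambda\}}\le CV_LA^2\omega_Y(x)/\lambda .
\]
The summands of $G_0'$ are centered and bounded by $2\lambda$. Put $v=k\|c\|_2^2\|Y\|_2^2$. Finner's inequality and $e^y\le1+y+\frac12y^2e^{|y|}$ give, for $s>0$,
\[
\log\E e^{\pm sG_0'}\le\tfrac12s^2v\,e^{2sk\lambda}.
\]
Choose $s=\theta\log(2N)/(2D)$ with $D=k\lambda+(2N)^\theta\sqrt v$. The right side is then at most $\frac18(\theta\log2N)^2(2N)^{-\theta}\le1$. By Jensen's inequality,
\[
\E\max_{u\subset R_L}\frac1{V_l}\sum_{t\in u}|G_t'|\le\frac1s\log\big(N\E e^{s|G_0'|}\big)\le C_\theta D .\qedhere
\]
\end{proof}

Theorem~\ref{max}(iii) is \eqref{k2} with $k=|J|$ and $\bar c=A=V_l^{-1/2}$. We record another consequence. Suppose $\|c\|_2\le1$, and let $T\ge1$ satisfy $V_LA^2\le kT\bar c^2$. Taking $x=\|Y\|_\psi\psi(T)$ and $\theta=\alpha/3$, and using \eqref{tail}, we get
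\begin{equation}\label{k3}
M_l(c,Y)\le C\sqrt k\,\|Y\|_\psi\big(N^{\alpha/3}+\sqrt k\,\bar c\,\psi(T)\big).
\end{equation}

Next comes the covering lemma. Let $\delta\ge0$ be summable on $\Zd$ and let $0<\rho\le1$. Remove from every $l$-cell the $\fl{\rho V_l}$ sites where $\delta$ is largest, and denote by $D_{l,\rho}$ the set of sites that remain. The proof selects almost disjoint rectangles, as is customary in covering arguments for the strong maximal function.

\begin{Lem}\label{cover}
For $m\in\N$ and $0<\rho\le1$,
\[
\sum_{l\in\Z_+^d}\Top_{mV_l}(\delta\one_{D_{l,\rho}})\le C\log^d(2m/\rho)\,\|\delta\|_1 .
\]
\end{Lem}
\begin{proof}
Fix $y>0$ and let $I=\{\delta>y\}$. After integration in $y$, it suffices to prove
\[
\sum_l\min(mV_l,|I\cap D_{l,\rho}|)\le C\log^d(2m/\rho)\,|I| .
\]
Call an $l$-cell dense if it contains more than $\rho V_l$ points of $I$. Every point of $I\cap D_{l,\rho}$ lies in a dense cell. Let $U_l$ be a union of $\lceil m/\rho\rceil$ dense cells, or of all of them if there are fewer. The $l$-th term above is at most $|I\cap U_l|$.

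If $V_{l'}\le V_l$, an $l$-cell and an $l'$-cell share at most $V_{l\wedge l'}\le V_l2^{-\|l-l'\|_1/2}$ sites. Choose a positive integer $P\le C\log(2m/\rho)$ with
\[
(2m/\rho)^2\sum_{z\in\Zd\setminus\{0\}}2^{-P\|z\|_1/2}\le\rho/2 .
\]
Restrict $l$ to one of the $P^d$ residue classes modulo $P$. Remove from $U_l$ all sets $U_{l'}$ with $l'\ne l$ in the same class and $V_{l'}\le V_l$. The resulting sets are pairwise disjoint. At most $\rho V_l/2$ sites were removed from $U_l$, so at least half of $I\cap U_l$ remains. Hence $\sum_l|I\cap U_l|\le2P^d|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}(i)]
Let $\delta$ be the dependence coefficients of $Y$ in $\|\cdot\|_\psi$, and let $\eta=\min(\alpha/3,1/2-\beta)$. Fix $l$ and $c\in\mathcal C_l$.

\step{(i) Sorting the weights.} Rank the cells on which $c$ is not identically zero by decreasing $\max_u|c|$. For $h\ge0$ let $B_h$ be the union of the cells with rank in $[2^h,2^{h+1})$. For $h\in\Z$ put $K_h=2^hV_l$, and let $c^{\ge h}$ be the restriction of $c$ to the cells of rank at least $2^h$. Then $\|c^{\ge h}\|_\infty\le K_h^{-1/2}$. Let $I_h$ consist of the $\fl{K_h/N}$ sites with largest $\delta_i$. We have
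\begin{equation}\label{split}
c\star Y=\sum_{h\in\Z}c^{\ge h}\star(\E_{I_h}Y-\E_{I_{h-1}}Y)+\sum_{h\ge0}(c\one_{B_h})\star(Y-\E_{I_h}Y),
\end{equation}
with finitely many nonzero terms.

To the $h$-th term of the first sum apply \eqref{k3}, with $k=K_h/N$, $\bar c=K_h^{-1/2}$, $A^2=1/V_l$ and $T=N^2$. By Lemmas~\ref{approx} and~\ref{seq}, that sum contributes at most
\[
C\big(N^{\alpha/3}+N^{-1/2}\psi(N^2)\big)\sum_h\sqrt{K_h/N}\,\tau_{K_{h-1}/N}(\delta)\le C\psi(N)N^{-\eta}\|\delta\|_1 .
\]

\step{(ii) Revealing sites in order of overlap.} Let $m$ range over the powers of two in $[1,N]$, and $\rho$ over those in $[1/N,1]$. Let $B_{h,m}$ be the part of $B_h$ in those blocks that contain at least $m$ and fewer than $2m$ cells of $B_h$. It meets at most $2^h/m$ blocks.

Write $D=D_{l,\rho}$. Let $D^0$ consist of the $mV_l$ sites of $D\cap w$ with largest $\delta_i$ (or all of them, if there are fewer), taken over all blocks $w$. Put $x_w=\tau_{mV_l}(\delta\one_{D\cap w})$. Define $J'_\rho$ as the union of
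\begin{itemize}
\item $I_h$ and the $\fl{\rho K_h}$ sites of $D^0$ with largest $\delta_i$;
\item the complement of $D$;
\item the $\fl{\rho2^h/m}$ blocks with largest $x_w$.
\end{itemize}
Each of these three sets has overlap $O(\rho K_h)$ with $B_{h,m}$. The first has at most $2\rho K_h$ elements. For the second, $v-B_{h,m}$ is a union of at most $2^h$ rectangles, each meeting at most $2^d$ cells, and a cell has at most $\rho V_l$ sites outside $D$. For the third, a block contains at most $2^{d+1}mV_l$ sites of $v-B_{h,m}$.

Put $J_\rho=\bigcup_{\rho'\le\rho}J'_{\rho'}$ and $J_{1/(2N)}=I_h$. These sets increase with $\rho$, $J_1=\Zd$, and $\mu(B_{h,m},J_\rho)\le C_0\rho K_h$ for $\rho\ge1/N$, where $C_0\ge1$ depends only on $d$. Let $e_{h,m}(\rho)=\|\delta\one_{J_\rho^c}\|_2$. Then
\[
Y-\E_{I_h}Y=\sum_\rho Y^\rho,\qquad Y^\rho=\E_{J_\rho}Y-\E_{J_{\rho/2}}Y,
\]
and $\|Y^\rho\|_\psi\le Ce_{h,m}(\rho/2)$ by Lemma~\ref{approx}. Apply \eqref{k3} with $k=C_0\rho K_h$, $\bar c=K_h^{-1/2}$, $A^2=2^h\bar c^2/m$ and $T=N/(m\rho)$. Admissibility and $m/\rho\le N^2$ give
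\[
N^{\alpha/3}\le C\psi(N)(\rho/m)^{\alpha/3},\qquad\sqrt\rho\,\psi(T)\le C\psi(N)\rho^{1/2-\beta}m^{-\alpha}.
\]
Therefore
\begin{equation}\label{piece}
M_l(c\one_{B_{h,m}},Y^\rho)\le C\psi(N)(\rho/m)^\eta\sqrt{\rho K_h}\;e_{h,m}(\rho/2).
\end{equation}

\step{(iii) Summing over $h$.} We have $e_{h,m}(1/(2N))=\tau_{K_h/N}(\delta)$. By Lemma~\ref{seq}, the terms \eqref{piece} with $\rho=1/N$ sum to at most $C\psi(N)N^{-\eta}\|\delta\|_1$. For $\rho\ge1/N$, the construction gives
\[
e_{h,m}(\rho)\le\tau_{\rho K_h}(\delta\one_{D^0})+\tau_{\rho2^h/m}(x),
\]
where $D^0$ and $x=(x_w)_w$ do not depend on $h$. Both parts of Lemma~\ref{seq} yield
\begin{align*}
\sum_h\sqrt{\rho K_h}\,e_{h,m}(\rho)&\le C\Big(\|\delta\one_{D^0}\|_1+\sqrt{mV_l}\sum_wx_w\Big)\\
&\le C\sum_w\sum_{j\ge0}2^{-j/2}\Top_{2^jmV_l}(\delta\one_{D_{l,\rho}\cap w}).
\end{align*}
The last expression does not involve $c$. Returning to \eqref{split}, we get
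\[
\frac{M_l(Y)}{\psi(N_l)}\le CN_l^{-\eta}\|\delta\|_1+C\sum_{m,\rho,j}\Big(\frac\rho m\Big)^\eta2^{-j/2}\sum_w\Top_{2^jmV_l}(\delta\one_{D_{l,\rho}\cap w}),
\]
where we may let $m\ge1$ and $\rho\le1$ range over all powers of two.

\step{(iv) Summing over the shapes.} Each block is a union of $l$-cells for every $l\le L$. Apply Lemma~\ref{cover} to $\delta\one_w$ and sum over $w$. This gives
\[
\sum_{l\le L}\frac{M_l(Y)}{\psi(N_l)}\le C\|\delta\|_1\Big(1+\sum_{m,\rho,j}\Big(\frac\rho m\Big)^\eta2^{-j/2}\log^d\frac{2^{j+1}m}\rho\Big),
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}(ii)]
Observe that $\kappa_l\le1$ and
\begin{equation}\label{count}
\sum_{l:\ \log_2N_l\le t}\kappa_l\le Ct^\nu,\qquad t\ge1 .
\end{equation}
For $\nu=0$ the claim follows from \eqref{union} and Theorem~\ref{EVW}, so let $\nu\ge1$. It suffices to prove
\begin{equation}\label{goal}
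\sum_{l\le L}\kappa_lN_l^{-1/2}M_l(Y)\le C\sqrt k\,\|Y\|_{\Phi_\nu}
\end{equation}
for centered $J$-measurable $Y$ with $|J|=k<\infty$. Indeed, a general $Y$ is the sum of the differences $\E_{I_s}Y-\E_{I_{s-1}}Y$, $s\ge0$, where now $I_s$ consists of the $\fl{2^s}$ sites with largest $\delta_i$. The series converges in the seminorm $\Delta_2$ by Lemma~\ref{approx}. Lemmas~\ref{approx} and~\ref{seq} bound the sum of the right sides of \eqref{goal} by $C\|\delta\|_1$.

Normalize $\|Y\|_{\Phi_\nu}=1$. As in proofs of the Rademacher--Menshov type, we use doubly exponential layers. Put $W_g=2^{2^g}$ for $g\ge0$ and $W_{-1}=0$. Let $Y^g$ be $Y\one_{\{W_{g-1}<|Y|\le W_g\}}$ minus its mean. Then
\[
|Y^g|\le2W_g,\qquad\|Y^g\|_2\le C2^{-g\nu}z_g,\qquad\text{where }\sum_gz_g^2\le1 .
\]
By \eqref{k1} with $r=2$, $M_l(Y)\le\sum_gM_l(Y^g)$.

\step{(i) Pairs $(l,g)$ with $N_l>W_g^8$.} By \eqref{k1} with $r=4$, $N_l^{-1/2}M_l(Y^g)\le C\sqrt kN_l^{-1/4}W_g$. The sum over these $g$ is at most $C\sqrt kN_l^{-1/8}$, which is summable in $l$.

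\step{(ii) Pairs with $N=N_l\le W^8$, where $W=W_g$.} Let $c\in\mathcal C_l$, and let $c'$ be its restriction to the cells where $\max_u|c|\le k^{-1/2}W^{-2}$. There are at most $kW^4/V_l$ other cells. Among them keep, in each block, the $\fl{\sqrt N}$ with largest $\max_u|c|$ (or all, if there are fewer). Let $B$ be the union of the cells kept, and write $c=c'+c''+c\one_B$.

Apply \eqref{k2} with $\theta=1/4$. For $c'$ take $\bar c=k^{-1/2}W^{-2}$ and $x=2W$, so that $\omega_{Y^g}(x)=0$. For $c''$ we may take $A^2=N^{-1/2}V_l^{-1}$, and we choose $x$ with $\bar cx=N^{1/4}\|Y^g\|_2/\sqrt k$. This gives
\begin{equation}\label{two}
M_l(c'+c'',Y^g)\le C\sqrt k\,\big(N^{1/4}\|Y^g\|_2+W^{-1}\big).
\end{equation}

For $c\one_B$ we estimate the overlap. For each block $w$ meeting $J$ let $y_w=V_L/|J\cap w|\ge1$. For $s\ge0$ let $k_s$ be the number of sites of $J$ in blocks with $2^s\le\log_2(2y_w)<2^{s+1}$, so that $\sum_sk_s=k$. The blocks fall into three classes.
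\begin{itemize}
\item At most $kN^{1/4}/V_L$ blocks have $y_w<N^{1/4}$. Each contains at most $2^d\sqrt NV_l$ sites of $v-B$. They contribute at most $2^dkN^{-1/4}$ to $|J\cap(v-B)|$.
\item The set $v-B$ meets at most $2^dkW^4/V_l$ blocks. Those with $y_w>W^{14}$ contribute at most $2^dkNW^{-10}\le2^dkW^{-2}$.
\item The other blocks have $N^{1/4}\le y_w\le W^{14}$. Their index $s$ satisfies $s\le g+3$ and $\log_2N\le2^{s+3}$.
\end{itemize}
Insert these bounds in \eqref{k1} with $r=2$, and add \eqref{two}. We obtain
\[
\frac{M_l(Y^g)}{N_l^{1/2}}\le C\sqrt k\Big(\frac{\|Y^g\|_2}{N_l^{1/8}}+\frac1{W_g}\Big)+C\|Y^g\|_2\sum_{s\le g+3}\sqrt{k_s}\,\one_{\{\log_2N_l\le2^{s+3}\}} .
\]
Multiply by $\kappa_l$ and sum over $l$ with $N_l\le W_g^8$. By \eqref{count} the result is at most
\[
C\sqrt k\,\big(2^{-g\nu}+2^{g\nu}W_g^{-1}\big)+Cz_g\sum_{s\le g+3}2^{(s-g)\nu}\sqrt{k_s}.
\]
The first term sums over $g$ to $O(\sqrt k)$. By the Cauchy--Schwarz and Young inequalities, the second sums to at most $C(\sum_gz_g^2)^{1/2}(\sum_sk_s)^{1/2}\le C\sqrt k$. This proves \eqref{goal}.
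\end{proof}

\section{Discussions}\label{s:disc}
We first compare with the one-dimensional results. Wu and Shao~\cite[Remark 4.1]{WS} show that a moment of order $1/H$ is insufficient when $b_n\asymp n^H/\log n$. By Corollary~\ref{cor2}, this failure is due to the logarithm, and Example~\ref{logex} gives the right condition in that case. For $H=1/2$, Dedecker et al.~\cite[Theorem 3.3]{DMP} assume summability of martingale projections in $L^2(\log L)^\kappa$ with $\kappa>2$, for a special class of coefficients. Under the physical dependence measure we reach $\kappa=2$, for all coefficients satisfying \eqref{cov} and $b_n^2\asymp n$. Theorem~\ref{conv} shows that $2$ is the least exponent valid for this class.

For random fields, Lavancier~\cite{La} also treats coefficients without product form, by a spectral method and under assumptions on their Fourier transform. Bierm\'e and Durieu~\cite{BD} obtain fractional Brownian sheets from set-indexed weighted sums. In our tightness proof, condition \eqref{cov} enters only through the variances. These need not determine the covariance when $d\ge2$; see Makogin and Mishura~\cite{MM}. If $\Gamma_H$ in \eqref{cov} is replaced by another covariance with the same diagonal, Theorem~\ref{main} holds with the corresponding Gaussian limit and the same proof.

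The closest result after \cite{W} is that of Klicnarov\'a et al.~\cite{KVW}. They assume Hannan's condition $\sum_i\|P_0X_i\|_p<\infty$, where $P_0$ is the product of the martingale difference projections at the origin in the $d$ coordinate directions. It is weaker than $\Delta_p<\infty$. Corollary~\ref{cor1} remains true under this condition, so their theorem also extends to arbitrary coefficients. Indeed, Theorem~\ref{BD} and the inequality of Theorem~\ref{EVW}, with another constant, hold in that setting \cite[Section 2]{KVW}. Then \eqref{union} gives $M_l(X)\le CN_l^{1/p}$, and \eqref{crit} follows from Lemma~\ref{potter}.

Corollary~\ref{cor2}, by contrast, does not extend to Hannan's condition. Giraudo~\cite{G} found a related obstruction in H\"older spaces.

\begin{Rem}
Let $d=1$ and $H=1/p<1/2$. Let $a_i=0$ for $i<0$ and $a_0+\dots+a_k=(k+1)^{H-1/2}$. Then $b_n\sim Cn^H$ \cite[Example 2]{DMP}. Take independent random signs $\eta_j$ and Bernoulli variables $\zeta_{g,j}$ of mean $1/n_g$, with $n_g\ge3$, and set
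\[
X_j=\eta_j\Big(1+\sum_{g\ge1}\frac{2^{-g}n_g}{\log n_g}\sum_{u=1}^{n_g}\frac{\zeta_{g,j+u-n_g}}u\Big)^{1/p}.
\]
This is a martingale difference sequence in $L^p$, so Hannan's condition holds. With probability at least $1/2$, $\zeta_{g,i}=1$ for some $1\le i\le n_g$. In that case, given all the $\zeta$'s, $S_{i+n_g-1}$ is a Rademacher sum of variance at least
\[
\Big(\frac{2^{-g}n_g}{\log n_g}\Big)^{2H}\sum_{u=1}^{n_g}\frac1u\ge2^{-2gH}n_g^{2H}(\log n_g)^{1-2H}.
\]
If $n_g$ grows fast enough, the Paley--Zygmund inequality shows that $\max_{k\le2n_g}|S_k|/b_{2n_g}$ is not tight.
\end{Rem}

Finally, we state the limits of our optimality claims. Theorem~\ref{conv} concerns unrestricted convergence $\min_qn_q\to\infty$, and less may suffice along a particular sequence of rectangles. Theorem~\ref{main} applies with increasing slowly varying factors in $b_n$, but we do not claim that it is sharp for them. When $H_*=1/2$, our condition for dependent innovations is optimal among moment conditions. We do not know whether it can be relaxed to the weak-type form that suffices in the independent case.

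\begin{thebibliography}{99}\small
\bibitem{BD} H. Bierm\'e and O. Durieu. Invariance principles for self-similar set-indexed random fields. {\it Trans. Amer. Math. Soc.} 366 (2014), 5963--5989.
\bibitem{B} D. L. Burkholder. Distribution function inequalities for martingales. {\it Ann. Probab.} 1 (1973), 19--42.
\bibitem{D} Yu. A. Davydov. The invariance principle for stationary processes. {\it Theory Probab. Appl.} 15 (1970), 487--498.
\bibitem{DMP} J. Dedecker, F. Merlev\`ede and M. Peligrad. Invariance principles for linear processes with application to isotonic regression. {\it Bernoulli} 17 (2011), 88--113.
\bibitem{EVW} M. El Machkouri, D. Voln\'y and W. B. Wu. A central limit theorem for stationary random fields. {\it Stochastic Process. Appl.} 123 (2013), 1--14.
\bibitem{F} H. Finner. A generalization of H\"older's inequality and some probability inequalities. {\it Ann. Probab.} 20 (1992), 1893--1901.
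\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. {\it Random Structures Algorithms} 47 (2015), 99--108.
\bibitem{G} D. Giraudo. H\"olderian weak invariance principle under a Hannan type condition. {\it Stochastic Process. Appl.} 126 (2016), 290--311.
\bibitem{KVW} J. Klicnarov\'a, D. Voln\'y and Y. Wang. Limit theorems for weighted Bernoulli random fields under Hannan's condition. {\it Stochastic Process. Appl.} 126 (2016), 1819--1838.
\bibitem{KS} T. Konstantopoulos and A. Sakhanenko. Convergence and convergence rate to fractional Brownian motion for weighted random sums. {\it Sib. \`Elektron. Mat. Izv.} 1 (2004), 47--63.
\bibitem{La} F. Lavancier. Invariance principles for non-isotropic long memory random fields. {\it Stat. Inference Stoch. Process.} 10 (2007), 255--282.
\bibitem{LT} M. Ledoux and M. Talagrand. {\it Probability in Banach Spaces}. Springer, 1991.
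\bibitem{MM} V. Makogin and Yu. Mishura. Example of a Gaussian self-similar field with stationary rectangular increments that is not a fractional Brownian sheet. arXiv:1403.1215.
\bibitem{W} Y. Wang. An invariance principle for fractional Brownian sheets. {\it J. Theoret. Probab.} 27 (2014), 1124--1139.
\bibitem{Wu} W. B. Wu. Nonlinear system theory: another look at dependence. {\it Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
\bibitem{WS} W. B. Wu and X. Shao. Invariance principles for fractionally integrated nonlinear processes. {\it IMS Lecture Notes Monogr. Ser.} 50 (2006), 20--30.
\bibitem{WW} W. B. Wu and M. Woodroofe. Martingale approximations for sums of stationary processes. {\it Ann. Probab.} 32 (2004), 1674--1690.
\end{thebibliography}
\end{document}
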